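\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\leans}{\rightsquigarrow}

\begin{document}

\title{A short proof of continuity for zero-temperature Glauber dynamics on the $3$-regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start majority dynamics on the $3$-regular tree from independent spins, each equal to $+1$ with probability $p$, and let $\theta(p)$ be the probability that a given spin ends at $+1$. Damron and Sen proved that $\theta$ is absolutely continuous, and hence vanishes at the critical point, by showing that every vertex of the associated median process flips finitely often. We give a short, self-contained proof of both statements. It consists of an energy count on three finite paths, two matching bounds on the probability of an event attached to one edge, and a resampling argument that follows three vertices. No results on invariant percolation are needed.
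\end{abstract}

\section{Introduction}

\subsection{The model}

Let $\mathbb{T}_3$ be the infinite $3$-regular tree, with vertex set $\mathcal{V}$ and a fixed vertex $o$, and let $\partial x$ be the set of neighbors of $x$. Attach independent rate-one Poisson clocks to the vertices. In zero-temperature Glauber dynamics, each vertex $x$ carries a spin $\sigma_x(t)\in\{-1,+1\}$, which is replaced by the majority spin of $\partial x$ whenever the clock at $x$ rings. Under $\P_p$, the initial spins are independent of each other and of the clocks, and each is $+1$ with probability $p$. A change in the value of a spin is called a flip. Nanda, Newman and Stein \cite{NNS} showed that a.s.\ every vertex has finitely many flips (see Lemma~\ref{lem: NNS}), so the limits $\sigma_x(\infty)$ exist. Put
\[
\theta(p)=\P_p(\sigma_o(\infty)=+1) \qquad\text{and}\qquad p_c=\sup\{p\in[0,1]:\theta(p)=0\}.
\]

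\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of Damron and Sen \cite[Theorem~1.1]{DS}.

\begin{thm}\label{thm: continuity}
The map $p\mapsto\theta(p)$ is absolutely continuous on $[0,1]$, and $\theta(p_c)=0$.
\end{thm}

As in \cite{DS}, we treat all values of $p$ together by means of the \emph{median process} $U$, whose law we denote by $\P$. Its initial spins $U_x(0)$ are i.i.d.\ uniform on $[0,1]$ and independent of the clocks, and a ring at $x$ at time $t$ sets
\[
U_x(t)=\operatorname{median}\{U_y(t^-):y\in\partial x\}.
\]
In Section~\ref{sec: reduction}, Theorem~\ref{thm: continuity} is deduced in a few lines from the following statement, which is \cite[Theorem~1.6]{DS}.

\begin{thm}\label{thm: fixation}
With probability one, every vertex of the median process has finitely many flips.
\end{thm}

The proof of Theorem~\ref{thm: fixation} has three steps.
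\begin{enumerate}
\item No spin crosses any level infinitely often (Lemma~\ref{lem: oscillation}). By symmetry, it then suffices to exclude \emph{rising} vertices, whose spins converge strictly from below.
\item A rising vertex with limit $u$ has exactly two neighbors that are eventually below $u$, and these are also rising with limit $u$ (Lemma~\ref{lem: two}).
\item If rising vertices existed, then by resampling far away we could give one of them a third such neighbor without changing its limit (Section~\ref{sec: resampling}).
\end{enumerate}

\subsection{Relation to other work}

Howard \cite{Howard} studied the model on $\mathbb{T}_3$ and proved that $0<p_c<1/2$. The median process was introduced by Damron and Sen \cite{DS}. Amir, Baldasso and Beilin \cite{ABB} later studied it on general graphs, and proved fixation on $\mathbb{Z}^2$ for their version of the rule at even degrees. We know of no earlier proof of Theorem~\ref{thm: continuity} or Theorem~\ref{thm: fixation} other than the one in \cite{DS}.

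That proof works with the clusters of vertices that share a limiting spin. (We refer throughout to the numbering of the arXiv version.) It first shows that a vertex fixates exactly when its cluster is finite, and excludes oscillation by two energy arguments in expectation \cite[Section~2.3]{DS}. It then applies H\"aggstr\"om's theorems on ends \cite{Haggstrom}. Two-ended clusters are excluded by a resampling with a prescribed schedule of clock rings, followed by a case analysis with several mass transports \cite[Section~2.5]{DS}. Clusters with infinitely many ends require a separate result on invariant percolation \cite[Sections~2.6 and~6]{DS}. The same paper also contains results on correlation decay and spin chains, which we do not revisit.

Several ideas below come from \cite{DS}: the reduction to Theorem~\ref{thm: fixation}, the classification of vertices by the side from which they converge, the statement of Lemma~\ref{lem: stable}, and the idea of resampling a side branch. What is new is the way the three steps are carried out. The first step counts disagreements on a finite subtree, and so handles all levels at once. It is a variant of the deterministic energy method of Moran \cite{Moran}, Ginosar and Holzman \cite{GH}, and Tamuz and Tessler \cite{TT}, whose growth condition just fails on $\mathbb{T}_3$. The second step is in the spirit of the average-degree bounds of \cite{Haggstrom, BLPS}, but it orients edges by hitting times and involves only a single edge. The third step rests on the observation that the running maximum over a path of three vertices is unaffected by the remaining neighbor of the middle vertex. Together these remove the need to consider infinite clusters at all. We also note that the stable branches of Section~\ref{sec: stable} have a synchronous counterpart in \cite{BZZ}.

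\subsection{Chronological paths, comparison, and other tools}\label{sec: tools}

We collect three standard facts, whose proofs are included in the appendix. The words \emph{below} and \emph{above} always refer to strict inequalities, and \emph{eventually} means for all large times. The \emph{data} at a vertex are its initial spin and its clock.

A \emph{chronological path} for $[0,T]$ is a nearest-neighbor walk $x_1,\dots,x_n$ together with times $t_1<\dots<t_n\le T$ such that the clock at $x_i$ rings at time $t_i$. Let $G_n(x,T)$ be the event that no such path with $n$ vertices ends at $x$.

\begin{lem}\label{lem: chronological}
One has $\P(G_n(x,T))\to1$ as $n\to\infty$. The event $G_n(x,T)$ is determined by the clocks at distance less than $n$ from $x$. On this event, $(U_x(t))_{t\le T}$ is computed from the data at distance less than $n$ from $x$ by finitely many updates.
\end{lem}

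We may therefore assume that for all $x$ and $T$, some $G_n(x,T)$ occurs. We also assume that each clock rings at arbitrarily large times and that no two clocks ring together. Then each spin is a right-continuous step function of time, and all its values are initial spins. The median of three numbers is below $p$ exactly when at least two of them are, and the same holds with ``at most $p$.'' Hence, simultaneously for all $p$,
\begin{equation}\label{eq: projection}
\text{both } \mathbf{1}_{\{U_x(t)<p\}} \text{ and } \mathbf{1}_{\{U_x(t)\le p\}} \text{ evolve by the majority rule.}
\end{equation}
In particular, for fixed $p$, the process $2\cdot\mathbf{1}_{\{U_x(t)\le p\}}-1$ has the law of $\sigma$ under $\P_p$.

A \emph{branch} is one of the two components left by deleting an edge of $\mathbb{T}_3$. The endpoint of that edge inside the branch is its \emph{root}, and the other endpoint is its \emph{parent}. Given a step function $f:[0,\infty)\to[0,1]$, we can run the median rule in a branch, using the data of the branch and giving the parent the spin $f(t)$ at time $t$. We call this the evolution \emph{driven by} $f$. The restriction of $U$ to a branch is the evolution driven by the actual spin of the parent.

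\begin{lem}\label{lem: comparison}
Consider the evolutions in one branch driven by $f$ and by $g$.
\begin{enumerate}
\item[(i)] If $f\le g$ on $[0,t)$, then the first evolution is at most the second on $[0,t]$.
\item[(ii)] If $f$ and $g$ are below $p$ at the same times in $[0,t)$, then at each time in $[0,t]$, the same vertices are below $p$ in the two evolutions.
\end{enumerate}
\end{lem}

By \emph{symmetry} we mean that the law of $U$ is invariant under the map $U\mapsto1-U$ and under automorphisms of $\mathbb{T}_3$, which act transitively on ordered pairs of neighbors. The last fact is the fixation result of \cite{NNS} for discrete spins.

\begin{lem}\label{lem: NNS}
For each $p$, the expected number of flips of $\sigma_o$ under $\P_p$ is at most $3/2$.
\end{lem}

\section{Proof of continuity}

\subsection{Proof of Theorem~\ref{thm: continuity} given Theorem~\ref{thm: fixation}}\label{sec: reduction}

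By Theorem~\ref{thm: fixation}, $U_o(t)$ is a.s.\ eventually equal to a value $Z_o$, and this value is one of the initial spins. So for every Borel set $N$ of Lebesgue measure zero,
\[
\P(Z_o\in N)\le\sum_{y\in\mathcal{V}}\P(U_y(0)\in N)=0.
\]
By \eqref{eq: projection}, $\theta(p)=\P(U_o(t)\le p\text{ eventually})=\P(Z_o\le p)$. Thus $\theta$ is the distribution function of an absolutely continuous law on $[0,1]$. Its zero set in $[0,1]$ is closed and contains $0$, so it contains its supremum $p_c$. \qed

\subsection{Stable branches}\label{sec: stable}

\begin{df}
A branch is $q$-stable if, in the evolution driven by the constant $1$, its root is below $q$ at all times.
\end{df}

This property depends only on the data in the branch. By Lemma~\ref{lem: comparison}(i), the root of a $q$-stable branch is below $q$ at all times in $U$ as well.

\begin{lem}\label{lem: stable}
If $o$ is eventually below $q$ with positive probability, then a given branch is $q$-stable with positive probability.
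\end{lem}

\begin{proof}
Note that $q>0$. Let $w$ be the root of the branch, and let $v_1,v_2$ be its neighbors in the branch. Let $V^i$ be the evolution driven by the constant $0$ in the branch with root $v_i$ and parent $w$. Since $V^i\le U$ on that branch, there is a deterministic $S$ for which the events
\[
\{V^i_{v_i}(t)<q\text{ for all }t\ge S\},\qquad i=1,2,
\]
have positive probability. They depend on disjoint sets of data, neither of which includes the data at $w$. So with positive probability both occur, $U_w(0)<q$, and the clock at $w$ does not ring in $[0,S]$.

On this event, drive the given branch by the constant $1$, and suppose that $w$ first fails to be below $q$ at time $\tau$. Then $\tau>S$. On $[0,\tau)$, both the spin at $w$ and the constant $0$ are below $q$, so Lemma~\ref{lem: comparison}(ii) shows that $v_1$ and $v_2$ are below $q$ on $[S,\tau]$. The update at time $\tau$ therefore leaves $w$ below $q$, a contradiction.
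\end{proof}

\subsection{Ruling out oscillation}

In the next lemma it is important that the null set does not depend on the level $p$, because we will use levels that depend on the outcome.

\begin{lem}\label{lem: oscillation}
Almost surely, for all $x\in\mathcal{V}$ and all $p\in[0,1]$, the sign of $U_x(t)-p$ (which is $-1$, $0$ or $+1$) is eventually constant.
\end{lem}

\begin{proof}
Almost surely no spin ever equals $1/2$, so by Lemma~\ref{lem: NNS} and symmetry, $o$ is eventually below $1/2$ with probability $1/2$. Every branch contains infinitely many disjoint branches. By Lemma~\ref{lem: stable} and independence, a.s.\ every branch therefore contains a vertex that is always below $1/2$. By symmetry, it also contains one that is always above $1/2$.

Fix such an outcome, a vertex $x$ and a level $p$, and let $s_y(t)=\mathbf{1}_{\{U_y(t)<p\}}$. Each of the three branches with parent $x$ contains a vertex at which $s$ never flips: take one that is always below $1/2$ if $p\ge1/2$, and one that is always above $1/2$ otherwise. Let $Y$ be the union of the three paths from $x$ to these vertices. Call an edge a disagreement if $s$ differs at its endpoints, and let $H(t)$ be the number of disagreements in $Y$ at time $t$.

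A flip of $s_y$ reverses the status of all three edges at $y$, and by \eqref{eq: projection} it leaves at most one of them a disagreement. So it cannot increase $H$ if $y$ has degree two in $Y$, and it decreases $H$ by at least one if $y=x$. The three leaves of $Y$ never flip. Hence $s_x$ flips at most $H(0)<\infty$ times. The same argument applies to $\mathbf{1}_{\{U_y(t)\le p\}}$, and the lemma follows.
\end{proof}

The lemma leaves no room for a level strictly between $\liminf_t U_x(t)$ and $\limsup_t U_x(t)$, so the limit
\[
Z_x=\lim_{t\to\infty}U_x(t)
\]
exists a.s. Taking $p=Z_x$, we see that $U_x(t)$ is eventually equal to $Z_x$, eventually below $Z_x$, or eventually above $Z_x$. In the second case we call $x$ \emph{rising}; no monotonicity is implied. The second and third cases have the same probability by symmetry. Theorem~\ref{thm: fixation} thus amounts to the statement that
\begin{equation}\label{eq: rho}
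\rho:=\P(o\text{ is rising})=0.
\end{equation}

\subsection{The neighbors of a rising vertex}

\begin{df}
We say that $x$ leans on $y$, and write $x\leans y$, if $x$ is rising, $y\in\partial x$, and $y$ is eventually below $Z_x$.
\end{df}

\begin{lem}\label{lem: two}
Almost surely, every rising vertex leans on exactly two neighbors, and $x\leans y$ implies that $y$ is rising with $Z_y=Z_x$.
\end{lem}

\begin{proof}
At every sufficiently late ring of a rising vertex $x$, at least two neighbors are below $Z_x$. By Lemma~\ref{lem: oscillation}, $x$ then leans on at least two neighbors. So by symmetry, for any fixed neighbors $x$ and $y$,
\begin{equation}\label{eq: lower}
\P(x\leans y)=\frac13\,\E\,\#\{z\in\partial x:x\leans z\}\ge\frac{2\rho}{3}.
\end{equation}

For a bound in the other direction, fix $T,\delta>0$. For each rising vertex $x$ with $U_x(T)<Z_x-\delta$, let
\[
\tau_x=\min\{t>T:U_x(t)\ge Z_x-\delta\},
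\]
which is finite because $U_x(t)\to Z_x$. Draw an arrow $x\to y$ to each neighbor $y$ that stays below $Z_x-\delta$ throughout $[T,\tau_x]$. At time $\tau_x$ the median of the neighboring spins is at least $Z_x-\delta$, so at most one arrow leaves $x$. Only rising vertices emit arrows, and therefore $\P(x\to y)\le\rho/3$.

Suppose that $x\leans y$, so that $Z_y\le Z_x$. We claim that if $T$ is large, and $\delta$ is small given $T$, then the edge $\{x,y\}$ carries an arrow in one direction or the other. Indeed, for such $T$ and $\delta$, both $x$ and $y$ are below $Z_x-\delta$ at time $T$, and there are two cases.
\begin{itemize}
\item If $Z_y<Z_x$, then for large $T$ and small $\delta$, the vertex $y$ stays below $Z_x-\delta$ from time $T$ on. Hence $x\to y$.
\item If $Z_y=Z_x$, then $y$ is rising, and $\tau_x$ and $\tau_y$ are hitting times of the same level. They are distinct because no two clocks ring together. The vertex that hits first sends an arrow to the other.
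\end{itemize}
The claim applies equally when $y\leans x$. Using Fatou's lemma twice, we obtain
\begin{equation}\label{eq: upper}
\P(x\leans y\text{ or }y\leans x)\le\liminf_{T\to\infty}\,\liminf_{\delta\downarrow0}\,\P(x\to y\text{ or }y\to x)\le\frac{2\rho}{3}.
\end{equation}

It follows that equality holds in \eqref{eq: lower} and \eqref{eq: upper}. Equality in \eqref{eq: lower} says that a rising vertex a.s.\ leans on exactly two neighbors. Moreover, the events $\{x\leans y\}$ and $\{y\leans x\}$ each have the same probability as their union, so they coincide a.s. When both occur, $y$ is rising and $Z_y\le Z_x\le Z_y$.
\end{proof}

\subsection{Ruling out rising vertices: proof of Theorem~\ref{thm: fixation}}\label{sec: resampling}

Suppose that \eqref{eq: rho} fails. Let $q$ be a median of the conditional law of $Z_o$ given that $o$ is rising. With positive probability $o$ is rising and $Z_o\le q$, and in that case $o$ is eventually below $q$. By Lemma~\ref{lem: stable}, branches are $q$-stable with positive probability.

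Write $\partial o=\{a,b,c\}$ and
\[
M(t)=\max\{U_a(t),U_o(t),U_b(t)\}.
\]
By the choice of $q$, Lemma~\ref{lem: two} and symmetry, there is positive probability that $Z_o\ge q$ and $o$ leans on both $a$ and $b$. Choosing first $T$ and then $R$ large, and using Lemma~\ref{lem: chronological}, we can make the event
\[
E=\{Z_o\ge q\}\cap\{M(t)<Z_o\text{ for all }t\ge T\}\cap G_R(o,T)
\]
have positive probability. Write $u=Z_o$. On $E$, the supremum of $M$ over $[T,\infty)$ is $u$, and it is not attained.

The vertices on the side of $c$ at distance at least $R$ from $o$ form $2^{R-1}$ disjoint branches. Replace the data in these branches by an independent copy, and let $U'$ be the resulting median process, with corresponding quantities $M'$ and $Z'_x$. It has the same law as $U$. Let $F$ be the event that all $2^{R-1}$ branches are $q$-stable for the new data. Since $F$ is independent of $E$, we have $\P(E\cap F)>0$. Fix an outcome in $E\cap F$ for which the conclusions of Lemmas~\ref{lem: oscillation} and~\ref{lem: two} hold for $U'$.

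\medskip
\noindent\textbf{Claim 1.} In $U'$, the vertex $c$ is eventually below $q$.

\smallskip
The roots of the resampled branches are always below $q$. Any vertex with two neighbors that are eventually below $q$ is itself eventually below $q$, since its clock keeps ringing. The claim follows by induction, moving from distance $R$ toward $c$.

\medskip
\noindent\textbf{Claim 2.} The supremum of $M'$ over $[T,\infty)$ is $u$, and it is not attained.

\smallskip
Because $G_R(o,T)$ occurs, $U'_o=U_o$ on $[0,T]$. The two branches with parent $o$ and roots $a$ and $b$ have the same data in both processes, so $U'=U$ there on $[0,T]$. In particular, $M'(T)=M(T)$.

Take any level $p>M(T)$. Suppose that at least one of $M$ and $M'$ reaches $[p,1]$ after time $T$, and let $\tau$ be the first time this happens. In both processes, $a$, $o$ and $b$ are below $p$ on $[T,\tau)$, and so $o$ is still below $p$ at time $\tau$. Thus, in one of the processes, $a$ or $b$ is at least $p$ at time $\tau$. But $U_o$ and $U'_o$ are below $p$ at the same times in $[0,\tau)$, so by Lemma~\ref{lem: comparison}(ii) this also happens in the other process. Hence $M'$ reaches $[p,1]$ after time $T$ if and only if $M$ does. Since $M$ does so for every $p\in(M(T),u)$, but not for $p=u$, the claim follows.

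\medskip
On a bounded time interval $M'$ takes finitely many values, so Claim~2 gives $\limsup_{t}M'(t)=u$. Hence $Z'_v=u$ for some $v\in\{a,o,b\}$. In $U'$, all three of these vertices are below $u$ from time $T$ on, so $v$ is rising. If $v\ne o$, then $v$ leans on $o$, and Lemma~\ref{lem: two} shows that $o$ is rising with $Z'_o=u$. In every case, then, $o$ is rising in $U'$ with limit $u$, and it leans on $a$ and $b$. By Claim~1 and the inequality $q\le u$, it also leans on $c$. This contradicts Lemma~\ref{lem: two}. Therefore \eqref{eq: rho} holds, and Theorems~\ref{thm: fixation} and~\ref{thm: continuity} are proved. \qed

\begin{rem}
The finiteness of the clusters of equal limiting spins \cite[Theorem~1.8]{DS} is now a corollary. Every limiting spin is a.s.\ the initial spin of exactly one vertex, and any two vertices are exchanged by an automorphism. So
\[
\E\,\#\{y:Z_y=U_o(0)\}=\sum_{y\in\mathcal{V}}\P(Z_o=U_y(0))=1,
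\]
and a.s.\ each value is the limit of only finitely many spins.
\end{rem}

\section{Open problems}

The argument above does not settle the following two questions from \cite{DS}.

\begin{enumerate}
\item Is $\theta$ continuous on the tree of degree $d=2k+1\ge5$? There the constants in \eqref{eq: lower} and \eqref{eq: upper} become $(k+1)/d$ and $2k/d$, which agree only for $k=1$. The proof of Lemma~\ref{lem: oscillation} also uses degree three.
\item How fast does the tail of the time of the last flip at $o$ decay? Section~\ref{sec: resampling} argues by contradiction and gives no rate.
\end{enumerate}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem: chronological}]
There are $3^{n-1}$ walks with $n$ vertices that end at $x$. For each of them, the expected number of admissible sequences of rings $t_1<\dots<t_n\le T$ is $T^n/n!$. So $\P(G_n(x,T)^c)\le3^{n-1}T^n/n!\to0$. These walks stay within distance $n-1$ of $x$, which gives the second assertion.

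To find $U_x$ on $[0,T]$, one needs its initial value and, for each ring at $x$, the neighboring spins just before that ring. Iterate this procedure. Each ring that is consulted begins a chronological path ending at $x$, and on $G_n(x,T)$ such a path has at most $n-1$ vertices. So the procedure stops after finitely many steps, and it uses only data within distance $n-1$ of $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: comparison}]
The spin of a given vertex up to time $t$ results from finitely many updates, the same ones in both evolutions, and these use only the values of $f$ and $g$ on $[0,t)$. Argue by induction over the updates in order of time. For (i), use that the median is nondecreasing in each argument. For (ii), use that whether the median is below $p$ depends only on which arguments are below $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: NNS}]
Fix $t$. For neighbors $x$ and $y$, let $D_{xy}$ be the number of flips of $x$ in $[0,t]$ that create agreement with $y$, minus the number that destroy it. This is integrable, since $|D_{xy}|$ is at most the number of rings at $x$ in $[0,t]$. The sum $D_{xy}+D_{yx}$ is the net change of $\mathbf{1}_{\{\sigma_x=\sigma_y\}}$ over $[0,t]$, so it is at most $1$. Exchanging $x$ and $y$ by an automorphism gives $\E_pD_{xy}\le1/2$. Each flip of $o$ contributes at least $2-1=1$ to $\sum_{y\in\partial o}D_{oy}$, so the expected number of flips of $o$ in $[0,t]$ is at most $3/2$. Now let $t\to\infty$.
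\end{proof}

\end{document}
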